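% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Square roots and total positivity in symmetric spaces\endtitle
\endtopmatter
\document

\define\ii{\bold i}
\define\jj{\bold j}
\define\II{\bold I}
\define\QQ{\bold Q}
\define\ZZ{\bold Z}
\define\cj{\Cal J}
\define\tI{\tilde I}
\define\tW{\tilde W}
\define\bul{\bullet}
\define\nl{\newline}

\subhead 0.1\endsubhead
Throughout, $K$ is a real closed field, $K_{>0}$ is its set of positive
elements, and square roots are taken in $K_{>0}$. We fix a connected reductive
group $G$ over $K[\sqrt{-1}]$ and a pinning $(B^+,B^-,T,x_i,y_i\ (i\in I))$.
We write $U^\pm$ for the unipotent radical of $B^\pm$, $N$ for the normalizer
of $T$, $W=N/T$ for the Weyl group, $Y$ for the cocharacter lattice of $T$,
and $\alpha_i,\check\alpha_i$ for the simple roots and coroots. The monoid
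$G_{\ge0}$ of \cite{L94} is generated by $T_{>0}=Y\otimes K_{>0}\subset T$ and
the elements $x_i(a),y_i(a)$ with $a\in K_{>0}$.

We also fix an involution $i\mapsto i^*$ of $I$ and an involutive
antiautomorphism $\tau$ of the algebraic group $G$ such that
$$\tau(T)=T,\qquad\tau(x_i(a))=x_{i^*}(a),\qquad\tau(y_i(a))=y_{i^*}(a).$$
For $X\subset G$ let $X^\tau$ be the set of elements of $X$ fixed by $\tau$.
Lusztig \cite{L22} introduced $G_{\ge0}^\tau$ as the totally positive part of
the symmetric space $\{g\tau(g);g\in G\}$. He cut it into cells and, under
restrictions on $(G,*)$, proved that the natural parametrizations of a cell
are related by formulas which use square roots but no subtraction. We give a
short proof of this theorem, which needs no restriction on $(G,*)$.

\subhead 0.2\endsubhead
As in \cite{FZ99} we double the index set. Let $\tI=I\sqcup(-I)$,
$x_{-i}=y_i$ and $(-i)^*=-(i^*)$. Let $\tW=W\times W$, a Coxeter group with
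simple reflections $s_i$ ($i\in\tI$); those with $i\in-I$ generate the first
factor and those with $i\in I$ the second. We denote by $|w|$ the length, by
$w\mapsto w^*$ the automorphism $s_i\mapsto s_{i^*}$, and by $\bul$ the
Demazure product on $\tW$. (Thus $w\bul s_i$ is the longer of $w,ws_i$.)
The monoid $G_{\ge0}$ is a disjoint union of cells $G_w$, $w\in\tW$; see 1.1.

Let $\II_*=\{w\in\tW;w^*=w^{-1}\}$. Any $w\in\II_*$ can be written as
$$w=s_{i_k^*}\bul\dots\bul s_{i_1^*}\bul s_{i_1}\bul\dots\bul s_{i_k},$$
see \cite{RS90}. Let $\cj(w)$ be the set of shortest sequences
$\ii=(i_1,\dots,i_k)$ in $\tI$ for which this holds. For $\ii\in\cj(w)$,
$t\in T_{>0}^\tau$ and $a_1,\dots,a_k\in K_{>0}$ put
$$\kappa_\ii(t,a_1,\dots,a_k)=x_{i_k^*}(a_k)\dots x_{i_1^*}(a_1)\,t\,
x_{i_1}(a_1)\dots x_{i_k}(a_k).$$
These are the maps of \cite{L22, 3.6}.

The sublattice of $Y$ fixed by $\tau$ is a direct summand. We choose a basis of
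it and extend this to a basis of $Y$. Since the group $K_{>0}$ is torsion free,
this identifies $T_{>0}$ with $K_{>0}^r$ and $T_{>0}^\tau$ with the subgroup
$K_{>0}^{r'}$ given by the first $r'$ coordinates.

\subhead 0.3\endsubhead
Call a map $K_{>0}^n\to K_{>0}^m$ {\it positive} if each component can be
built from the coordinates and the constant $1$ by addition, multiplication
and division. Call it {\it $\surd$-positive} if each component can be built by
these operations and square roots. Both classes are closed under composition.

\proclaim{Theorem} Let $w\in\II_*$ and let $\ii,\ii'\in\cj(w)$ have $k$ terms.

(a) $\kappa_\ii$ is a bijection $T_{>0}^\tau\times K_{>0}^k\to G_w^\tau$.
The sets $G_w^\tau$ ($w\in\II_*$) partition $G_{\ge0}^\tau$.

(b) The transition map
$\kappa_{\ii'}^{-1}\kappa_\ii:K_{>0}^{r'+k}\to K_{>0}^{r'+k}$ is
$\surd$-positive.

(c) If $G$ is almost simple of type $A$ and $*=1$, this map is positive.
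\endproclaim

If $w\in1\times W$ then $\kappa_\ii(t,a_1,\dots,a_k)\in tU^+$. So on setting
$t=1$ we obtain the same three statements for the cells $G_w^\tau\cap U^+$,
parametrized by $K_{>0}^k$. Likewise $w\in W\times1$ gives the cells in $U^-$.

\subhead 0.4\endsubhead
Part (a) is \cite{L22, 2.4, 2.5, 3.6}. For the cells in $U^+$, part (c) is in
\cite{L22, 6.4}, and so is (b) when $G$ is almost simple and either $*\ne1$ or
$G$ has type $A$ or $B_2$. The remaining cases were conjectural; see
\cite{L22, 6.7} and the entry on that paper in \cite{LC}. In \cite{L22}, (a)
rests on the intermediate value theorem. For (b), (c) one connects $\ii$ to
$\ii'$ by elementary moves, using the classification of such moves in
\cite{HZ16}, \cite{HZ17}, \cite{M17}, \cite{HH19}, and one solves the equations
attached to each move separately. Bao \cite{B26} has recently obtained
subtraction-free transition maps for a different notion of total positivity on
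symmetric spaces, with different cells.

Our proof uses no elementary moves. We invert $\kappa_\ii$ directly, removing
the two outer factors at each step. This induction is Lusztig's. So is the idea
of carrying part of an outer factor across to the other side, which appears in
\cite{L22, 1.4} and is credited there in part to X.~He. The new ingredient is
the identity 2.2(a), which says that a certain product of two ratios does not
change during this process. At the symmetric position the two ratios are equal,
so each is the square root of the product. This gives existence, uniqueness and
a subtraction-free formula at the same time.

\head 1. Preliminaries\endhead
\subhead 1.1\endsubhead
For a reduced expression $\jj=(j_1,\dots,j_l)$ of $w\in\tW$ define
$$\psi_\jj:T_{>0}\times K_{>0}^l\to G,\qquad
(t,a_1,\dots,a_l)\mapsto t\,x_{j_1}(a_1)\dots x_{j_l}(a_l).$$
From the theory of total positivity we use only the next two facts.

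(a) {\it $\psi_\jj$ is injective and its image $G_w$ depends only on $w$.
The sets $G_w$ ($w\in\tW$) partition $G_{\ge0}$.}

(b) {\it If $\jj,\jj'$ are reduced expressions of $w$, then
$\psi_{\jj'}^{-1}\psi_\jj$ is positive.}
\nl
See \cite{L94, \S1, \S2}, \cite{L19} and \cite{FZ99, Theorem 1.3}; the rank two
formulas underlying (b) are listed in \cite{BZ97, Theorem 3.1}. (These facts
pass from $\bold R$ to any real closed field by Tarski's principle.)

By (b), it makes sense to say that a map between products of sets $G_w$ and
copies of $K_{>0}$ is positive, or $\surd$-positive: we read it in any of the
coordinates $\psi_\jj$. Moving $t\in T_{>0}$ past $x_i(a)$ multiplies $a$ by a
Laurent monomial in the coordinates of $t$. Hence, using a reduced expression
which ends or begins with $i\in\tI$, we get:

(c) {\it If $|ws_i|>|w|$, then $(g,a)\mapsto gx_i(a)$ is a positive bijection
$G_w\times K_{>0}\to G_{ws_i}$ with positive inverse. If $|s_iw|>|w|$, the same
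holds for $(g,a)\mapsto x_i(a)g$, with target $G_{s_iw}$.}
\nl
From (c) and $x_i(a)x_i(b)=x_i(a+b)$ we see, one factor at a time, that

(d) {\it multiplication is a positive map
$G_w\times G_{w'}\to G_{w\bul w'}$.}
\nl
In particular, for $w\in\II_*$ and $\ii\in\cj(w)$, $\kappa_\ii$ is a positive
map into $G_w$. Applying $\tau$ to the product which defines $\psi_\jj$ shows
that

(e) {\it $\tau$ restricts to a positive bijection $G_w\to G_{(w^*)^{-1}}$.}
\nl
Together with (a), this gives the second assertion of 0.3(a).

\subhead 1.2\endsubhead
By the Bruhat decomposition, each $g\in G$ lies in $U^-\mu(g)U^-$ for a unique
$\mu(g)\in N$. Moreover $\mu(gg')=\mu(g)\mu(g')$ whenever the lengths of the
images of $\mu(g),\mu(g')$ in $W$ add up to the length of their product.

For $i\in I$ and $a\in K_{>0}$ let $n_i(a)=y_i(-1/a)x_i(a)y_i(-1/a)$. In $SL_2$
this is the matrix
$\left(\smallmatrix0&a\\-1/a&0\endsmallmatrix\right)$. So $n_i(a)\in N$
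represents $s_i$, we have $\mu(x_i(a))=n_i(a)$, and

(a) $n_i(a)n_i(b)=\check\alpha_i(-a/b)$.
\nl
Let $w=(w_1,w_2)\in\tW$. Take a reduced expression in which the letters from
$-I$ come first and are followed by $j_1,\dots,j_m\in I$. It writes $g\in G_w$
as $tu\,x_{j_1}(a_1)\dots x_{j_m}(a_m)$ with $t\in T_{>0}$, $u\in U^-$. Then

(b) $\mu(g)=t\,n_{j_1}(a_1)\dots n_{j_m}(a_m)$.
\nl
Thus $\mu(g)$ represents $w_2$. Consequently, for $g\in G_w$ and $i\in I$,

(c) $\mu(gx_i(a))=\mu(g)n_i(a)$ if $|ws_i|>|w|$, and
$\mu(x_i(a)g)=n_i(a)\mu(g)$ if $|s_iw|>|w|$.

\subhead 1.3\endsubhead
Let $w\in\II_*$ and $(i_1,\dots,i_k)\in\cj(w)$ with $k\ge1$. Put $i=i_k$,
$j=i^*$ and
$z=s_{i_{k-1}^*}\bul\dots\bul s_{i_1^*}\bul s_{i_1}\bul\dots\bul s_{i_{k-1}}$,
so that $w=s_j\bul z\bul s_i$. We recall the standard alternative (see
\cite{RS90}):

(a) {\it We have $z\in\II_*$ and $(i_1,\dots,i_{k-1})\in\cj(z)$. Moreover
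either}

(I) {\it $w=s_jzs_i$ and $|w|=|z|+2$, or}

(II) {\it $w=s_jz=zs_i$ and $|w|=|z|+1$.}
\nl
Indeed, $y\mapsto(y^*)^{-1}$ is a length preserving antiautomorphism for
$\bul$. It fixes $z$, so $z\in\II_*$ and $|s_jz|=|zs_i|$. As $k$ is minimal, we
have $(i_1,\dots,i_{k-1})\in\cj(z)$ and $w\ne z$. The latter forces
$|s_jz|=|zs_i|=|z|+1$. If $|s_jzs_i|=|z|+2$, then (I) holds. Otherwise the
exchange condition gives $s_jz=zs_i$, and (II) holds.

\head 2. Splittings\endhead
\subhead 2.1\endsubhead
The map $\tau$ plays no role in this section. Let $w,z\in\tW$ and $i,j\in\tI$
be such that $w=s_jz=zs_i$ and $|w|=|z|+1$. As $s_i,s_j$ are conjugate, $i,j$
lie both in $I$ or both in $-I$. Passing to the opposite pinning exchanges
these two cases and only relabels the maps $\psi_\jj$. So we may assume that
$i,j\in I$.

Let $g\in G_w$. By 1.1(c) there are unique $b,c\in K_{>0}$ and $g_1,g_2\in G_z$
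with
$$g=x_j(b)g_1=g_2x_i(c),$$
and they are positive functions of $g$. A {\it splitting} of $g$ is a triple
$(p,h,q)$ in $K_{>0}\times G_z\times K_{>0}$ such that $g=x_j(p)hx_i(q)$.
We show:

(a) {\it Any splitting satisfies $p<b$, $q<c$ and}
$$hx_i(q)=x_j(b-p)g_1,\qquad x_j(p)h=g_2x_i(c-q).$$
By 1.1(c) the element $hx_i(q)$ lies in $G_w$, so it equals $x_j(p')h'$ with
$p'>0$, $h'\in G_z$. Then $g=x_j(p+p')h'$, whence $p+p'=b$ and $h'=g_1$. The
same argument on the other side gives the rest of (a).

(b) {\it For each $\theta\in K_{>0}$, exactly one splitting of $g$ has
$p/(b-p)=\theta$. For this splitting, $p,h,q$ and $c-q$ are positive functions
of $(g,\theta)$.}
\nl
The condition means that $p=b\theta/(1+\theta)$ and $b-p=b/(1+\theta)$. By
1.1(c) there is exactly one pair $(h,q)\in G_z\times K_{>0}$ with
$hx_i(q)=x_j(b-p)g_1$, and it is a positive function of $(b-p,g_1)$. It yields
a splitting, and by (a) there is no other. Finally, the second equality in (a)
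and 1.1(c) show that $c-q$ is a positive function of $(p,h)$. This proves (b).

\subhead 2.2\endsubhead
We show:

(a) {\it The number
$$\lambda=\frac p{b-p}\cdot\frac q{c-q}$$
is the same for all splittings of $g$, and
$\check\alpha_j(\lambda)=\mu(g_2)\mu(g_1)^{-1}$.}
\nl
Apply $\mu$ to the two equalities in 2.1(a). By 1.2(c) we get
$$\mu(h)n_i(q)=n_j(b-p)\mu(g_1),\qquad n_j(p)\mu(h)=\mu(g_2)n_i(c-q).$$
This gives two expressions for $n_j(p)\mu(h)n_i(q)$. By 1.2(a), their equality
reads
$$\check\alpha_j\Bigl(-\frac p{b-p}\Bigr)\mu(g_1)=
\mu(g_2)\,\check\alpha_i\Bigl(-\frac{c-q}q\Bigr).$$
Now $\mu(g_2)$ represents the second component of $z$. This component carries
$\check\alpha_i$ to $\check\alpha_j$, because $zs_iz^{-1}=s_j$ and
$|zs_i|>|z|$. So the right hand side is $\check\alpha_j(-(c-q)/q)\mu(g_2)$, and
$\check\alpha_j(\lambda)=\mu(g_2)\mu(g_1)^{-1}$ follows. Applying $\alpha_j$,
we find that $\lambda^2$ depends only on $g$. Since $\lambda>0$, this
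proves (a).

\subhead 2.3\endsubhead
Computing $\lambda$ from the splitting with $\theta=1$ gives $\lambda=q/(c-q)$.
By 2.1(b), $\lambda$ is therefore a positive function of $g$. For an arbitrary
splitting, the condition $p/b=q/c$ says that the two factors of $\lambda$ in
2.2(a) are equal, that is, $\theta=\sqrt\lambda$. Using 2.1(b) once more we
conclude:

(a) {\it Each $g\in G_w$ has exactly one splitting with $p/b=q/c$, namely the
one with $\theta=\sqrt\lambda$. It is a $\surd$-positive function of $g$.}

\head 3. Parametrizations and transition maps\endhead
\subhead 3.1\endsubhead
Let $w,z,i$ and $j=i^*$ be as in 1.3. We show:

(a) {\it The map $(h,a)\mapsto x_j(a)hx_i(a)$ is a bijection
$G_z^\tau\times K_{>0}\to G_w^\tau$. Its inverse is the restriction of a
$\surd$-positive map $G_w\to G_z\times K_{>0}$.}
\nl
The map takes values in $G_w^\tau$ by 1.1(d). We define splittings as in 2.1
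in both cases (I), (II). If $g\in G_w^\tau$ has a splitting $(p,h,p)$, then
$h=x_j(-p)gx_i(-p)$ is fixed by $\tau$. So it suffices to attach a splitting to
every $g\in G_w$, in a $\surd$-positive way, so that for $g\in G_w^\tau$ it is
the unique splitting with $p=q$.

In case (I), two applications of 1.1(c) show that $g\in G_w$ has only one
splitting $(p,h,q)$, and that it is a positive function of $g$. If
$\tau(g)=g$, then $(q,\tau(h),p)$ is a splitting as well, so $p=q$.

In case (II) we take the splitting 2.3(a). If $\tau(g)=g$, then applying $\tau$
to $g=x_j(b)g_1$ gives $g=\tau(g_1)x_i(b)$. Hence $c=b$ and $g_2=\tau(g_1)$,
and the condition $p/b=q/c$ becomes $p=q$. This proves (a).

\subhead 3.2\endsubhead
Let $w\in\II_*$ and $\ii=(i_1,\dots,i_k)\in\cj(w)$. We show:

(a) {\it $\kappa_\ii$ is a bijection onto $G_w^\tau$, and its inverse is the
restriction of a $\surd$-positive map $\rho_\ii:G_w\to K_{>0}^{r'+k}$.}
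\nl
If $k=0$, then $G_w=T_{>0}$ and we take for $\rho_\ii$ the projection to the
first $r'$ coordinates. If $k\ge1$, then $\kappa_\ii$ is the composition of
$\kappa_{(i_1,\dots,i_{k-1})}\times\text{id}$ with the map in 3.1(a). So (a)
follows by induction on $k$.

We have $\kappa_{\ii'}^{-1}\kappa_\ii=\rho_{\ii'}\kappa_\ii$, and $\kappa_\ii$
is positive by 1.1(d). This completes the proof of 0.3(a) and 0.3(b).

\subhead 3.3\endsubhead
We prove 0.3(c). Here $T_{>0}^\tau=\{1\}$. The isogeny $SL_n\to G$ compatible
with the pinnings intertwines the maps $\kappa_\ii$, so the two groups have the
same transition maps. We may thus assume that $G=SL_n$, with
$\tau(g)=Dg^{-1}D^{-1}$ and $D=\text{diag}(1,-1,1,\dots)$.

The only square root used above is $\sqrt\lambda$, in case (II) of 3.1. It is
enough to show that on $G_w^\tau$ it agrees with a positive function on $G_w$,
for we can then take $\theta$ to be that function. As in 2.1 we may assume that
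$i=j\in I=\{1,\dots,n-1\}$. For $g\in G_w$, the permutation underlying the
monomial matrix $\mu(g_1)$ fixes $\check\alpha_i$, hence it fixes $i$. Let
$m\ne0$ be the $(i,i)$ entry of $\mu(g_1)$. By 1.2(b), $|m|$ is a Laurent
monomial in suitable coordinates of $g_1$, so it is a positive function of $g$.

If $\tau(g)=g$ then $\mu(g_2)=\mu(\tau(g_1))=\tau(\mu(g_1))$, and this matrix
has $(i,i)$ entry $m^{-1}$. Comparing $(i,i)$ entries in 2.2(a) gives
$\lambda=m^{-2}$. Hence $\sqrt\lambda=|m|^{-1}$, and 0.3(c) is proved.

\head 4. An example\endhead
\subhead 4.1\endsubhead
Let $G=SL_3$, $1^*=2$ and
$$g=x_1(a_2)x_2(a_1)x_1(a_1)x_2(a_2)=x_2(a'_2)x_1(a'_1)x_2(a'_1)x_1(a'_2).$$
To find $a'_2$ we apply \S2 with $i=1$, $j=2$, $z=s_1s_2$. Put $e=a_1+a_2$ and
$d=a_2^2+2a_1a_2$. Then
$$b=a_1^2/e,\qquad g_1=x_1(e)x_2(d/e),\qquad g_2=x_1(d/e)x_2(e).$$
By 1.2(b) we have $\mu(g_2)\mu(g_1)^{-1}=\check\alpha_2(e^2/d)$, so
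$\lambda=e^2/d$ and
$$a'_2=\frac{b\sqrt\lambda}{1+\sqrt\lambda}=\frac{a_1^2}{e+\sqrt d}.$$
This agrees with \cite{L22, 4.4}.

\head 5. Zones\endhead
\subhead 5.1\endsubhead
We finish with the consequences drawn in \cite{L22, \S6}, now for all $(G,*)$.
Take for $K$ the field of real Puiseux series and let $v:K_{>0}\to\QQ$ be the
lowest exponent. The {\it zones} of $K_{>0}^n$ are the fibres of the
coordinatewise map $v:K_{>0}^n\to\QQ^n$. For $a,b\in K_{>0}$ we have
$$v(a+b)=\min(v(a),v(b)),\qquad v(ab^{\pm1})=v(a)\pm v(b),\qquad
v(\sqrt a)=v(a)/2.$$
So a $\surd$-positive map $f$ satisfies $vf=\bar fv$, where $\bar f$ is built
from $\min$, $+$, $-$ and halving. Applying this to a transition map and to its
inverse, we obtain from 0.3(b):

(a) {\it Every transition map carries zones onto zones. The induced bijection
of $\QQ^{r'+k}$ is piecewise linear and restricts to a bijection of
$\ZZ[1/2]^{r'+k}$.}
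\nl
Hence the partition of $G_w^\tau$ into zones, defined through $\kappa_\ii$
(torus coordinates included), is independent of $\ii$. Let $G^\tau(\QQ)$ be the
set of zones of all the cells. Setting $t=1$ defines $U^{+\tau}(\QQ)$ in the
same way. This confirms the expectation in \cite{L22, 6.7}.

\subhead 5.2\endsubhead
By 1.1(d),(e) and 3.2(a), the action $(g,h)\mapsto gh\tau(g)$ of $G_{\ge0}$ on
$G_{\ge0}^\tau$ is $\surd$-positive on each product of cells, when $g$ is given
the coordinates $\psi$ and the elements $h$, $gh\tau(g)$ are given the
coordinates $\kappa$. So it induces an action of the monoid of zones of
$G_{\ge0}$ on $G^\tau(\QQ)$, and similarly for $U^+$.

Finally, $\surd$-positive maps preserve any sub-semifield of $K_{>0}$ which is
closed under square roots, and the maps $\bar f$ preserve $\ZZ[1/2]$. The sets
$U^{+\tau}(F)$, $G^\tau(F)$ and the monoid actions of \cite{L22, 6.5} are
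therefore also defined for all $(G,*)$, for both semifields $F$ considered
there.

\widestnumber\key{HH19}
\Refs
\ref\key B26\by H. Bao\paper Total positivity and symmetric spaces
\paperinfo arXiv:2606.25516\endref
\ref\key BZ97\by A. Berenstein and A. Zelevinsky\paper Total positivity in
Schubert varieties\jour Comment. Math. Helv.\vol72\yr1997\pages128--166\endref
\ref\key FZ99\by S. Fomin and A. Zelevinsky\paper Double Bruhat cells and total
positivity\jour J. Amer. Math. Soc.\vol12\yr1999\pages335--380\endref
\ref\key HH19\by M. Hansson and A. Hultman\paper A word property for twisted
involutions in Coxeter groups\paperinfo arXiv:1704.08329\endref
\ref\key HZ16\by J. Hu and J. Zhang\paper On involutions in symmetric groups and
a conjecture of Lusztig\jour Adv. Math.\vol287\yr2016\pages1--30\endref
\ref\key HZ17\by J. Hu and J. Zhang\paper On involutions in Weyl groups
\paperinfo arXiv:1609.08494\endref
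\ref\key L94\by G. Lusztig\paper Total positivity in reductive groups
\inbook Lie theory and geometry, Progr. Math. 123\publ Birkh\"auser\yr1994
\pages531--568\endref
\ref\key L19\by G. Lusztig\paper Total positivity in reductive groups, II
\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol14\yr2019\pages403--459\endref
\ref\key L22\by G. Lusztig\paper Total positivity in symmetric spaces
\jour Represent. Theory\vol26\yr2022\pages1025--1046
\finalinfo Subsection numbers refer to arXiv:2107.13447\endref
\ref\key LC\by G. Lusztig\paper Comments on my papers
\paperinfo arXiv:1707.09368\endref
\ref\key M17\by E. Marberg\paper Braid relations for involution words in affine
Coxeter groups\paperinfo arXiv:1703.10437\endref
\ref\key RS90\by R. W. Richardson and T. A. Springer\paper The Bruhat order on
symmetric varieties\jour Geom. Dedicata\vol35\yr1990\pages389--436\endref
\endRefs
\enddocument
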